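\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\pf}{\noindent{\bf Proof:\ \ }}
\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\vspace{3mm}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\M}{\mathfrak{m}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\car}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A sharp bound in the theorems of Bertini and Sard]{A sharp bound on the characteristic in the theorems of Bertini and Sard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The theorems of Bertini and Sard may fail over a field of characteristic $p>0$. For plane curves of degree $d$, Tate's genus change theorem shows that Bertini's theorem holds when $p>d^2-3d+3$. We find the corresponding bound in every dimension. For $n\geqslant 2$ and $d\geqslant 3$, both theorems hold for all linear systems of degree $d$ on $\PP^n$ as soon as $p>\big((d-1)^{n+1}+(-1)^n\big)/d$. In the same range, every regular point of a variety of degree $d$ and dimension $n-1$, over any field of characteristic $p$, is smooth. The bound is attained whenever it is a prime number. We also show that the least degree of a counterexample to Bertini's theorem on $\PP^n$ is $p^{1/n}+O(p^{1/(2n)})$.

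\section{Introduction}

Let $k$ be an algebraically closed field and let $F_0,\ldots,F_m\in k[X_0,\ldots,X_n]$ be forms of degree $d$. Write $U\subset\PP^n$ for the complement of their common zeros and
\[
\varphi=(F_0:\cdots:F_m)\colon U\longrightarrow \PP^m
\]
for the map they define. The following two statements are true when $\car k=0$.\smallskip

\noindent{\em Bertini's theorem.} For general $c_0,\ldots,c_m\in k$, the hypersurface $\sum c_iF_i=0$ has no singular point in $U$.\smallskip

\noindent{\em Sard's theorem.} For every $\rho\geqslant 0$, the image under $\varphi$ of the set where $d\varphi$ has rank at most $\rho$ has dimension at most $\rho$.\smallskip

In characteristic $p>0$ they may fail, as Zariski observed in \cite{Za}. When $p\leqslant d$, counterexamples are easily built from $p$-th powers. There are also counterexamples with $p$ much larger than $d$.

\begin{example}\label{cubic}
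Let $\car k=11$. The cubic threefold
\[
X_0^2X_1+5X_1^2X_2+3X_2^2X_3+4X_3^2X_4+9X_4^2X_0=0
\]
is singular at $(1:1:1:1:1)$. By rescaling the variables we can give the five coefficients any nonzero values. Hence a general combination of these monomials has a singular point outside the base locus.
\end{example}

The generic member of a linear system is always regular outside the base locus. Bertini's theorem fails because this member is defined over an imperfect field, where a regular point need not be smooth. The problem is to find how large $p$ must be, in terms of the dimension and the degree, to exclude this behaviour. Our answer is given by the integer
\[
b(n,d)=\frac{(d-1)^{n+1}+(-1)^n}{d}=(d-1)^n-(d-1)^{n-1}+\cdots+(-1)^n .
\]
Throughout the paper we assume $n\geqslant 2$ and $d\geqslant 3$.

In Section 2 we show that, when $p>b(n,d)$, a regular point which is not smooth leads to a hypersurface singularity with Tjurina number exactly $p$. In Section 3 we prove our main result: for such $p$, regular points of codimension less than $n$ on varieties of degree at most $d$ are smooth. Nothing is assumed about the embedding or about the other singularities of the variety. Bertini's theorem follows. In Section 4 we deduce Sard's theorem and the Jacobian criterion for algebraic independence, with the same bound.

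Section 5 contains the examples. All three statements (regular implies smooth, Bertini and Sard) fail when $p=b(n,d)$, as in Example \ref{cubic}, where $b(4,3)=11$. When $b(n,d)$ is composite we do not, in general, identify the largest bad prime, but we determine asymptotically the least bad degree for every prime. The cohomological part of the proof is in Section 6.

For $n=2$ our form of Bertini's theorem is a consequence of Tate's theorem \cite{Ta}, by which the genus $g$ of a function field can drop under an extension of constants only if $p\leqslant 2g+1$. The question of confining singular general fibres of higher dimension to small primes is raised in the introduction of \cite{P-W}. There, and in \cite{J-W}, Tate's formula is extended to arbitrary dimension as a statement about divisors, which controls singularities in codimension one. Together with the work of Hirokado \cite{Hi} and Schr\"oer \cite{Sc} on rational double points, this gives the smoothness of regular del Pezzo surfaces for $p\geqslant 11$, and it also settles the case of regular cubic surfaces. The Jacobian criterion for $n$ polynomials of degree $d$ was proved in large characteristic in \cite{DGW}, and for $p>d^n$ in \cite{BMS}.

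Bounds of the size of $d^n$ come from B\'ezout's theorem. For instance, combining it with Schr\"oer's remark that $p$ divides the Tjurina number, one gets Bertini's theorem for $p>(d-1)^n$. As far as we know, the sharp value had not been found for $n\geqslant 3$ beyond the case of cubic surfaces. To reach it we use vanishing cycles. The same number $b(n,d)$, with the same extremal examples, occurs in the study of automorphisms of prime order of smooth complex hypersurfaces (cf. \cite{GA-L}).

\section{The Tjurina number at a regular point}

In this section $K$ is any field of characteristic $p>0$. A {\em variety} over $K$ is an integral closed subscheme of some $\PP^N_K$. The degree of an open subset of a variety is that of the variety. Note that a closed point $x$ has degree $[\kappa(x):K]$.

We first collect the properties of $b(n,d)$ that will be used.

\begin{lemma}\label{numbers}
The number $b(n,d)$ is nondecreasing in $n$. If $p>b(n,d)$ is a prime, then
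\[
p>d,\qquad p>(d-1)^{n-1},\qquad 2p>(d-1)^n,\qquad p>b(n,d)+1.
\]
\end{lemma}
\pf Put $b=b(n,d)$ and $b'=b(n-1,d)$, where $b(1,d)=d-2$. We have $1\leqslant b'\leqslant (d-1)^{n-1}$ and
\[
b=(d-1)b'+(-1)^n=(d-1)^n-b'.
\]
Hence $b\geqslant b'$ and $b\geqslant (d-2)(d-1)^{n-1}$. Since $b(2,d)=d^2-3d+3\geqslant d$, the first three inequalities follow.

For the last one it suffices to see that $b+1$ is composite. If $n$ is odd, then $b+1=(d-1)b'$ with $b'\geqslant 3$. If $n$ is even, then $b-1$ is a sum of $n$ integers of the same parity, so $b+1$ is even and greater than $2$. \cqd

The next two lemmas are standard.

\begin{lemma}\label{bezout}
Let $X$ be a variety over $K$.
\begin{enumerate}[{\rm (i)}]
\item If $W$ is an irreducible component of the intersection of $X$ with a family of hypersurfaces of degree at most $e$, then $\deg W\leqslant e^{\dim X-\dim W}\deg X$.
\item If $p\nmid\deg X$, then $K(X)$ is separable over $K$. In particular, $X$ is generically smooth and geometrically reduced.
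\end{enumerate}
\end{lemma}
\pf (i) If $W\neq X$, some hypersurface $H$ of the family does not contain $X$. Replace $X$ by a component of $X\cap H$ containing $W$ and use induction on $\dim X$.

(ii) Finite fields are perfect, so we may suppose $K$ infinite. A general linear projection $X\to\PP^{\dim X}_K$ is finite of degree $\deg X$, hence separable. \cqd

Suppose now that $K$ is infinite and that $X\subset \PP^N_K$ is geometrically integral of dimension $r<N$. Let $P$ be a point of $X$ over $\overline K$. We will use twice the following fact.\smallskip

\noindent $(*)$ {\em If the Zariski tangent space at $P$ has dimension at most $r+1$, there is a finite linear projection $\pi\colon X\to\PP^{r+1}_K$ such that $X\to\pi(X)$ is an isomorphism over a neighbourhood of $\pi(P)$.}\smallskip

Indeed, the centre of the projection has dimension $N-r-2$, and the $K$-points of the Grassmannian are dense. So we may choose it disjoint from the projective tangent space at $P$ and from the cone over $X$ with vertex $P$. Then $\pi$ is finite and its fibre through $P$ is the reduced point $P$. Now $(*)$ follows from Nakayama's lemma.

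\begin{lemma}[cf. \cite{Mu}]\label{cones}
Let $K$ be infinite and let $X$ be geometrically integral, of degree at most $d$. The set of non-smooth points of $X$ is cut out on $X$ by forms over $K$ of degree at most $d-1$.
\end{lemma}
\pf For each linear projection $\pi\colon X\to\PP^{r+1}_K$ which is finite and birational onto its image, pull back the partial derivatives of the equation of $\pi(X)$. By $(*)$, the forms so obtained have no common zero at a smooth point. Conversely, if one of them is nonzero at $P$, then $\pi(X)$ is smooth at $\pi(P)$. A finite birational map onto a normal variety is an isomorphism, so $X$ is smooth at $P$. \cqd

Recall that the {\em Tjurina ideal} $T(f)$ of a local equation $f$ is generated by $f$ and its partial derivatives. Its codimension is the {\em Tjurina number}.

\begin{definition}
Let $k$ be algebraically closed of characteristic $p>2$. A point of a hypersurface in $\PP^n_k$ is of type $A_{p-1}$ if, in suitable formal coordinates and up to a unit, the local equation is
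\[
z_1^p+z_2^2+\cdots+z_n^2 .
\]
\end{definition}

\begin{proposition}\label{reduction}
Let $p>b(n,d)$. Suppose that some variety of degree at most $d$, over a field of characteristic $p$, has a non-smooth point whose local ring is regular of dimension less than $n$. Then, for some $n'$ with $2\leqslant n'\leqslant n$ and some algebraically closed field $k$ of characteristic $p$, there is a hypersurface of degree at most $d$ in $\PP^{n'}_k$ with a point of type $A_{p-1}$.
\end{proposition}
\pf Among all fields $K$, varieties $X$ and points $x$ as in the hypothesis, take one for which $r=\dim\Oh_{X,x}$ is least. Since $p>d$, Lemma \ref{bezout}(ii) gives $r\geqslant 1$. By Lemma \ref{numbers} we may replace $n$ by $r+1$.\medskip

\noindent{\bf Step $1$:} {\em We may assume that $K$ is separably closed and that $x$ is closed.}

In an affine chart containing $x$, choose coordinates $t_1,\ldots,t_s$ whose classes form a transcendence basis of $\kappa(x)$ over $K$. Let $K'=K(t_1,\ldots,t_s)$. The generic fibre of the map $(t_1,\ldots,t_s)$ is integral, and $x$ is a closed point of it, with the same local ring. This fibre is a linear section of the affine part of $X_{K'}$, so its degree is at most $d$. It is not smooth over $K'$ at $x$, because $K'$ is separable over $K$.

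Next extend the scalars to a separable closure of $K'$. At a point above $x$, the local ring is regular of dimension $r$ and is not smooth. We keep the only irreducible component through that point.\medskip

Now $X$ has dimension $n-1$. It is geometrically irreducible because $K$ is separably closed, and geometrically reduced by Lemma \ref{bezout}(ii). By the minimality of $r$, every proper generization of $x$ is smooth, so $x$ is an isolated point of the non-smooth locus. Put $L=\kappa(x)$ and $k=\overline K$, and let $P$ be the only point of $X_k$ above $x$.\medskip

\noindent{\bf Step $2$:} {\em We have $[L:K]=p$, and we may assume that $X$ is a hypersurface.}

The degree $[L:K]$ is a power of $p$. It is not $1$, since a regular rational point is smooth. Lemmas \ref{cones}, \ref{bezout}(i) and \ref{numbers} give
\[
[L:K]\leqslant d(d-1)^{n-1}<p^2 .
\]
Thus $L=K(a^{1/p})$ for some $a\in K$, and $\dim_L\Omega_{L/K}=1$. The exact sequence
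\[
\M_x/\M_x^2\longrightarrow\Omega_{X/K}\otimes L\longrightarrow\Omega_{L/K}\longrightarrow 0
\]
shows that the tangent space at $P$ has dimension at most $n$. By $(*)$, we may replace $X$ by a hypersurface $F=0$ in $\PP^n_K$ with $\deg F\leqslant d$.\medskip

\noindent{\bf Step $3$:} {\em The point $P$ is of type $A_{p-1}$.}

Let $R=\Oh_{\PP^n_K,x}$, let $f\in R$ be the dehomogenization of $F$, and put $T=T(f)$. The ring $\overline R=R\otimes_Kk$ is the local ring of $\PP^n_k$ at $P$. Denote its maximal ideal by $\M$, and put $\overline T=T\overline R$.

Since $p\nmid\deg F$, Euler's formula shows that $\overline T$ is generated by the $n+1$ partial derivatives of $F$. The point $P$ is an isolated zero of $n$ general linear combinations of them. By B\'ezout's inequality (cf. \cite{Ful}, \S 12.3),
\[
\dim_KR/T=\dim_k\overline R/\overline T\leqslant (d-1)^n<2p .
\]
The left hand side is $p$ times the length of $R/T$, so this length is $1$. In other words, $T$ is the maximal ideal of $R$, and
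\[
\overline R/\overline T=L\otimes_Kk\simeq k[z]/\langle z^p\rangle .
\]
As $R/\langle f\rangle$ is regular, $f$ is part of an $L$-basis of $T/T^2$. It is therefore part of a basis of the free $\overline R/\overline T$-module $\overline T/\overline T^2$, whence
\begin{equation}\label{generator}
f\notin\M\,\overline T .
\end{equation}

We have $f\in\M^2$, and $\overline R/\overline T$ has embedding dimension one. So the quadratic part of $f$ has rank $n-1$. As $p$ is odd, the splitting lemma provides formal coordinates in which
\[
f=g(z_1)+z_2^2+\cdots+z_n^2 .
\]
In the completion we get $\overline T=\langle g,g',z_2,\ldots,z_n\rangle=\langle z_1^p,z_2,\ldots,z_n\rangle$. Hence $g$ has order at least $p$, and by (\ref{generator}) its order is exactly $p$. Write $g=uz_1^p$ with $u$ a unit. Dividing $f$ by $u$ and replacing $z_i$ by $u^{-1/2}z_i$ for $i\geqslant 2$, we obtain the required equation. \cqd

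\section{Regularity and smoothness in bounded degree}

We can now state our main result.

\begin{theorem}[Main Theorem]\label{main}
Let $n\geqslant 2$ and $d\geqslant 3$, and let $K$ be a field of characteristic
\[
p>b(n,d)=\frac{(d-1)^{n+1}+(-1)^n}{d}.
\]
Let $X\subset\PP^N_K$ be a variety of degree at most $d$. If the local ring of $X$ at a point $x$ is regular of dimension less than $n$, then $X$ is smooth over $K$ at $x$.
\end{theorem}

In view of Proposition \ref{reduction}, what we need is a bound for one singularity. It is given by the following theorem, which will be proved in Section 6.

\begin{theorem}\label{bound}
Let $k$ be algebraically closed of characteristic $p>d$. If a hypersurface of degree at most $d$ in $\PP^n_k$ has a point of type $A_{p-1}$, then $p-1\leqslant b(n,d)$. The hypersurface may have arbitrary singularities elsewhere.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main}:} If $x$ were not smooth, Proposition \ref{reduction} and Theorem \ref{bound} would give $p-1\leqslant b(n',d)\leqslant b(n,d)$. This contradicts the last inequality of Lemma \ref{numbers}. \cqd

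Taking $V=\PP^n$ in part (ii) below, we get Bertini's theorem as stated in the Introduction.

\begin{corollary}\label{bertini}
Let $k$ be algebraically closed of characteristic $p>b(n,d)$, and let $V\subset\PP^N_k$ be locally closed, smooth and irreducible.
\begin{enumerate}[{\rm (i)}]
\item If the generic fibre of a dominant morphism from $V$ to a variety has dimension less than $n$ and degree at most $d$, then the general fibre is smooth.
\item Suppose that $\dim V=n$, and let $F_0,\ldots,F_m$ be forms of degree $e$ with $e\deg V\leqslant d$. For general $c_i\in k$, the divisor $\sum c_iF_i=0$ on $V$ is smooth outside the common zeros of the $F_i$.
\end{enumerate}
\end{corollary}
\pf (i) The generic fibre is regular, hence smooth by Theorem \ref{main}. The image of the non-smooth locus of the morphism is then a constructible set missing the generic point, so it is not dense.

(ii) Remove the common zeros from $V$. The subscheme $\sum t_iF_i=0$ of $V\times\A^{m+1}$ is a vector bundle over $V$, so its generic fibre over $\A^{m+1}$ is regular. This fibre, if not empty, has dimension $n-1$ and degree at most $e\deg V$. We conclude as in (i). \cqd

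\section{Sard's theorem and the Jacobian criterion}

The fibres of a map given by forms of degree $d$ may have degree much larger than $d$, so Corollary \ref{bertini}(i) does not yield Sard's theorem with the bound $b(n,d)$. We obtain it from part (ii), using projective duality.

\begin{theorem}\label{sard}
Let $k$ be algebraically closed of characteristic $p>b(n,d)$. Let $\varphi\colon U\to\PP^m$, with $U\subset\PP^n$, be given by forms $F_0,\ldots,F_m$ of the same positive degree, at most $d$. If $U_\rho$ is the set where $d\varphi$ has rank at most $\rho$, then $\dim\varphi(U_\rho)\leqslant\rho$.
\end{theorem}
\pf Suppose that $\dim\varphi(U_\rho)>\rho$. After composing with a general linear projection and shrinking $U$ accordingly, we may assume that $m=\rho+1$ and that $\varphi(U_\rho)$ is dense in $\PP^m$.

Let $\Sigma\subset\PP^n\times\check\PP^m$ be the set of pairs $(P,h)$ such that
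\begin{equation}\label{sigma}
\sum_{i=0}^m h_i\frac{\partial F_i}{\partial X_j}(P)=0,\qquad j=0,\ldots,n .
\end{equation}
Since $p>d$, we also have $\sum h_iF_i(P)=0$ on $\Sigma$. If $P\in U_\rho$, some hyperplane $h$ through $\varphi(P)$ contains the image of $d\varphi_P$, and then $(P,h)\in\Sigma$. So $\Sigma$ has an irreducible component $I$ which meets $U\times\check\PP^m$ and dominates $\PP^m$ under $(P,h)\mapsto\varphi(P)$. In particular $\dim I\geqslant m$.

Let $Z$ be the image of $I$ in $\check\PP^m$. By Corollary \ref{bertini}(ii), $Z\neq\check\PP^m$. Hence the generic fibre of $I\to Z$ has positive dimension. It is an irreducible component of the subset of $\PP^n_{k(Z)}$ defined by (\ref{sigma}), so its degree is at most $(d-1)^{n-1}<p$. By Lemma \ref{bezout}(ii), the map $I\to Z$ is separable. Its differential is thus surjective at a general point $(P,h)$.

Differentiating $\sum h_iF_i(P)=0$ along $I$ and using (\ref{sigma}), we find $\sum F_i(P)\,dh_i=0$. So the hyperplane of $\check\PP^m$ defined by $\varphi(P)$ is tangent to $Z$ at $h$. This puts $\varphi(P)$ in the dual variety of $Z$, which has dimension at most $m-1$. This is impossible, since $I$ dominates $\PP^m$. \cqd

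The next corollary lowers the bound $d^n$ of \cite{BMS}.

\begin{corollary}
Let $f_1,\ldots,f_n$ be polynomials of degree at most $d$, in any number of variables, over a field of characteristic $p>b(n,d)$. They are algebraically independent if and only if their Jacobian matrix has rank $n$.
\end{corollary}
\pf We may take the field algebraically closed. Rank $n$ implies independence in every characteristic. Conversely, suppose the $f_i$ are independent, and complete them to a transcendence basis with some of the variables. Giving general values to these variables, we get a dominant map $\A^n\to\A^n$. By Theorem \ref{sard} with $\rho=n-1$, its Jacobian determinant is not zero. \cqd

\begin{remark}
In positive characteristic an isolated hypersurface singularity may have infinite Milnor number, and this happens exactly when the nearby fibres are singular (\cite{HRS}, Theorem 4.2). It cannot happen for a polynomial $f$ of degree at most $d$ in $n$ variables if $p>b(n,d)$. Indeed, the case $\rho=0$ of Theorem \ref{sard} says that $f$ has finitely many critical values.
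\end{remark}

\section{Sharpness of the bound}

In this section $k$ is algebraically closed of characteristic $p$. All our examples are spanned by monomials.

\begin{proposition}\label{monomial}
Let $a_0,\ldots,a_n\in\mathbb N^n$ be such that $\det(a_1-a_0,\ldots,a_n-a_0)$ is a nonzero multiple of $p$. Then Sard's theorem fails for the monomials $x^{a_0},\ldots,x^{a_n}$, and Bertini's theorem fails for a subset of them.
\end{proposition}
\pf On the torus $(k^*)^n$ the monomials define an isogeny of degree divisible by $p$. It is dominant, and its differential is nowhere surjective. This proves the first assertion.

Choose $(\kappa_0,\ldots,\kappa_n)\neq 0$ in $\mathbb F_p^{n+1}$ with $\sum\kappa_i=0$ and $\sum\kappa_ia_i=0$, and let $S=\{i;\ \kappa_i\neq0\}$. Let $f=\sum_{i\in S}c_ix^{a_i}$, with all $c_i\neq 0$. Since the isogeny is surjective, there are $P\in(k^*)^n$ and $\lambda\in k^*$ with $c_iP^{a_i}=\lambda\kappa_i$ for $i\in S$. Then $f$ and all the $x_j\,\partial f/\partial x_j$ vanish at $P$. \cqd

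\begin{theorem}\label{klein}
Suppose that $p$ divides $b(n,d)$. Then the theorems of Bertini and Sard fail for the forms $X_i^{d-1}X_{i+1}$, $i\in\mathbb Z/(n+1)$. Moreover, the hypersurface
\[
t_0X_0^{d-1}X_1+t_1X_1^{d-1}X_2+\cdots+t_nX_n^{d-1}X_0=0
\]
over $k(t_0,\ldots,t_n)$ is regular at all its points, but is not smooth.
\end{theorem}
\pf The matrix of exponents has determinant $(d-1)^{n+1}+(-1)^n=d\,b(n,d)$, and its rows add up to $d$. So the determinant in Proposition \ref{monomial} is $\pm b(n,d)$. The conditions on $\kappa$ read $(d-1)\kappa_i+\kappa_{i-1}=0$ for all $i$. If one $\kappa_i$ vanished, all would vanish. Hence $S=\{0,\ldots,n\}$, and the displayed hypersurface is not smooth.

It is regular outside the base locus, as in the proof of Corollary \ref{bertini}. At a base point, choose $i$ with $X_i\neq 0$. Then $X_{i+1}=0$, and the derivative with respect to $X_{i+1}$ equals $t_iX_i^{d-1}\neq0$. \cqd

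So, if $b(n,d)$ is prime, it is the largest characteristic in which Theorem \ref{main}, Corollary \ref{bertini} or Theorem \ref{sard} fails. Here are some of these values.
\[
\begin{array}{c|ccccccccc}
(n,d)&(2,3)&(2,4)&(2,5)&(3,3)&(4,3)&(4,4)&(6,3)&(6,4)&(10,3)\\ \hline
b(n,d)&3&7&13&5&11&61&43&547&683
\end{array}
\]

The bound may also give the largest bad prime when $b(n,d)$ is composite.

\begin{example}
We have $b(3,4)=20$. For the monomials $1,\ x^3y,\ y^3z,\ xz^2$, the determinant in Proposition \ref{monomial} is $19$. Hence $19$ is the largest characteristic in which Bertini's theorem fails for quartic surfaces.
\end{example}

To obtain examples for every prime, we need almost scalar matrices with a prescribed determinant. From now until the end of the section, implied constants depend only on $n$.

\begin{lemma}\label{matrix}
For every positive integer $N$ there is an $n\times n$ integer matrix $M$ with $\det M=N$ such that all entries of $M-N^{1/n}\,\mathrm{Id}$ are $O(N^{1/(2n)})$.
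\end{lemma}
\pf We may assume that $m=\lfloor N^{1/n}\rfloor$ is large. Expanding $N$ in base $m$ and adjusting two digits, write
\[
N=m^n+c_1m^{n-1}+\cdots+c_n,
\]
where $0\leqslant c_1\leqslant 2^n+2$, $\ -2m\leqslant c_2<-m$, and $0\leqslant c_l<m$ for $l\geqslant 3$. Put $u_0=v_0=1$ and $u_n=0$. We look for integers $u_1,\ldots,u_{n-1},v_1,\ldots,v_n$, all $O(\sqrt m)$, with
\begin{equation}\label{digits}
c_l=\sum_{i+j=l}u_iv_j,\qquad l=1,\ldots,n .
\end{equation}
The $l$-th equation says that $u_l+v_l=r_l$, where $r_l=c_l-\sum_{0<i<l}u_iv_{l-i}$.

Let $s=\lfloor\sqrt{-c_2}\rfloor$, $u_1=-s$ and $v_1=s+c_1$. Then $r_2=O(\sqrt m)$. Suppose that $2\leqslant l<n$, that $u_i$ and $v_i$ have been chosen for $i<l$, and that $r_l=O(\sqrt m)$. Setting $v_l=r_l-u_l$, we get
\[
r_{l+1}=r-(2s+c_1)u_l,
\]
where $r=O(m)$ does not depend on $u_l$. Division with remainder gives $u_l=O(\sqrt m)$ with $r_{l+1}=O(\sqrt m)$. At the last step we put $v_n=r_n$. This solves (\ref{digits}).

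Now start from the matrix with $m$ on the diagonal, $-1$ just above it and $0$ elsewhere. Add $(u_1,\ldots,u_{n-1},0)$ to its first column and $(v_n,\ldots,v_1)$ to its last row, and call the result $M$. For $j<n$, the leading $j\times j$ minor of $M$ is $D_j=\sum_{i\leqslant j}u_im^{j-i}$. Expanding along the last row,
\[
\det M=mD_{n-1}+\sum_{j=1}^nv_jD_{n-j}=\sum_{i+j\leqslant n}u_iv_jm^{n-i-j}=N .
\]
\cqd

\begin{theorem}
The least degree of a linear system on $\PP^n$ for which Bertini's theorem fails in characteristic $p$ is $p^{1/n}+O(p^{1/(2n)})$. The same is true for Sard's theorem.
\end{theorem}
\pf By Corollary \ref{bertini} and Theorem \ref{sard}, a failure in degree at most $d$, with $d\geqslant3$, forces $p\leqslant b(n,d)<d^n$. This gives the lower bound.

For the upper bound, take $M$ as in Lemma \ref{matrix}, with $N=p$. Let $a_0=(B,\ldots,B)$, and let $a_i-a_0$ be the $i$-th row of $M$. For a suitable $B=O(p^{1/(2n)})$ all the $a_i$ lie in $\mathbb N^n$. The monomials $x^{a_i}$ have degree at most $p^{1/n}+O(p^{1/(2n)})$, and Proposition \ref{monomial} applies. \cqd

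\section{Proof of Theorem 3.2}

Over $\mathbb C$, a classical way to bound a singularity of a projective hypersurface is to compare its Milnor fibre with a nearby smooth hypersurface (cf. \cite{Di}, Chapter 5). We apply this method to a cyclic cover. Two points need care in our situation. The ramification is wild, so the number of vanishing cycles is smaller than the Milnor number. Also, the comparison must not be affected by the other singularities.

Fix a prime $\ell\neq p$ and put $\Lambda=\overline{\mathbb Q}_\ell$. We use the nearby and vanishing cycles $R\Psi$ and $R\Phi$ of the constant sheaf $\Lambda$ (\cite{SGA7}, Expos\'e XIII). Let $w$ be a function on a smooth $k$-variety of dimension $r+1$, with an isolated critical point of value $0$. The stalk of $R\Phi$ at this point is concentrated in degree $r$ (\cite{Il1}, 2.10). We denote it by $\Phi(w)$. It is a representation of the inertia group of $\A^1$ at $0$, and it depends only on the germ of $w$ for the \'etale topology.

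We will use two published results, in which $*$ is Laumon's local convolution and $\Sw$ is the Swan conductor.
\begin{enumerate}[{\rm (a)}]
\item (\cite{Fu}; \cite{Il2}, (0.4)) If $w_1$ and $w_2$ are such functions in separate variables, then $\Phi(w_1+w_2)\simeq\Phi(w_1)*\Phi(w_2)$.
\item (\cite{La}, 2.4.3 and 2.7.2.2) The local Fourier transform $\mathcal F=\mathcal F^{(0,\infty')}$ satisfies
\[
\dim\mathcal F(V)=\dim V+\Sw V,\qquad \Sw\mathcal F(V)=\Sw V,
\]
and $\mathcal F(V*W)\simeq\mathcal F(V)\otimes\mathcal F(W)$.
\end{enumerate}

\begin{lemma}\label{model}
Let $p>d$, and consider the function
\[
w=z_1^p+z_1^{p+1}+z_2^2+\cdots+z_n^2+y^d
\]
at the origin of $\A^{n+1}$. Then the origin is an isolated critical point, and
\begin{enumerate}[{\rm (i)}]
\item $\dim\Phi(w)=(p-1)(d-1)$;
\item $H^i_{\{0\}}(w^{-1}(0),\Lambda)=0$ for $i\neq 2n$.
\end{enumerate}
\end{lemma}
\pf The partial derivatives are $z_1^p,\ 2z_2,\ldots,2z_n$ and $d\,y^{d-1}$, so the critical point is isolated.

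(i) By (b), $\dim V=\dim\mathcal F(V)-\Sw\mathcal F(V)$ for every $V$. If $W$ is tame, then $\mathcal F(W)$ is tame of the same dimension. Tensoring with it multiplies both the dimension and the Swan conductor by $\dim W$. Hence
\[
\dim(V*W)=\dim V\cdot\dim W\qquad\hbox{for tame } W .
\]
For a function of one variable of order $e$ with nonzero derivative, $\Phi$ has dimension $e-1$, and it is tame if $p\nmid e$. Now apply (a), starting from $z_1^p+z_1^{p+1}$ and adding the other terms one at a time.

(ii) Divide $w$ by the unit $1+z_1$, and absorb its square root and its $d$-th root into $z_2,\ldots,z_n$ and $y$. This identifies $w^{-1}(0)$, \'etale locally at the origin, with
\[
z_1^p+z_2^2+\cdots+z_n^2+y^d=0 .
\]
Forgetting $z_1$ is a universal homeomorphism from this hypersurface onto $\A^n$. So the local cohomology is that of $\A^n$. \cqd

The function $z_1^p+z_2^2+\cdots+z_n^2$ does not have an isolated critical point. By \cite{HRS}, Theorem 3.4, multiplying the equation of an isolated singularity by a unit with general linear part makes the Milnor number finite, and equal to the multiplicity of the Tjurina ideal. We use the following explicit instance of this device.

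\begin{lemma}\label{unit}
Let $p>d$, and let $F$ be a form of degree $d$ whose hypersurface has a point $P$ of type $A_{p-1}$. There are a form $G$ of degree $d$, defining a smooth hypersurface which misses $P$, and \'etale coordinates centred at $P$, such that
\[
F/G=z_1^p+z_1^{p+1}+z_2^2+\cdots+z_n^2 .
\]
\end{lemma}
\pf If $G(P)\neq0$, then formally $F/G=u\,(z_1^p+z_2^2+\cdots+z_n^2)$ with $u$ a unit. The $1$-jet of $G$ at $P$ is arbitrary. So a general $G$ defines a smooth hypersurface and has $\partial u/\partial z_1(0)\neq0$. Replacing $z_i$ by $u^{1/2}z_i$ for $i\geqslant2$ preserves this condition and gives
\[
F/G=uz_1^p+z_2^2+\cdots+z_n^2 .
\]
By the splitting lemma, a further change of $z_2,\ldots,z_n$ turns this into $g(z_1)+z_2^2+\cdots+z_n^2$. Here $g$ is the restriction of $F/G$ to the curve where the derivatives with respect to $z_2,\ldots,z_n$ vanish. On that curve $z_i=O(z_1^p)$ for $i\geqslant 2$. Therefore
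\[
g=\alpha z_1^p+\beta z_1^{p+1}+\cdots,\qquad \alpha\beta\neq0 .
\]
For $j\geqslant2$ we have $pj>p+j$, so the substitution $z_1\mapsto z_1+\lambda z_1^j$ changes $g$ by $\beta\lambda z_1^{p+j}$ plus terms of higher order. We can thus remove successively all terms of degree greater than $p+1$. Rescaling $G$ and the coordinates, we make $\alpha=\beta=1$.

The desired identity is a polynomial equation for $z_1,\ldots,z_n$, and we have solved it in the completed local ring at $P$. By Artin's approximation theorem (\cite{Ar}, Theorem 1.10), it has a solution in the henselization with the same linear terms. \cqd

\noindent{\bf Proof of Theorem \ref{bound}:} Let $F$ be the equation of the hypersurface and $P$ the point of type $A_{p-1}$. Multiplying $F$ by a power of a linear form not vanishing at $P$, we may assume that $\deg F=d$. Choose $G$ as in Lemma \ref{unit}, and consider the family
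\[
\mathcal Y=\{Y^d+F=tG\}\subset\PP^{n+1}\times\A^1\longrightarrow\A^1 .
\]
Let $\mathcal Y_0$ be the fibre over $t=0$, and $\mathcal Y_{\bar\eta}$ the geometric generic fibre. As $G=0$ is smooth, so is $F=tG$ for generic $t$. Since $p\nmid d$, it follows that $\mathcal Y_{\bar\eta}$ is a smooth hypersurface of dimension $n$ and degree $d$. The primitive middle Betti number of such a hypersurface is $\frac{d-1}{d}\big((d-1)^{n+1}+(-1)^n\big)$ (\cite{SGA7}, Expos\'e XI), so
\begin{equation}\label{betti}
\dim H^n(\mathcal Y_{\bar\eta},\Lambda)\leqslant(d-1)\,b(n,d)+1 .
\end{equation}

Let $Q\in\mathcal Y_0$ be the point above $P$, where $Y=0$. Near $Q$ the family is the graph of the function $t=Y^d/G+F/G$. Putting $y=Y/G^{1/d}$, we see that its \'etale germ at $Q$ is the function $w$ of Lemma \ref{model}. In particular, $Q$ is an isolated point of the support of $R\Phi$. Hence the composite of the bottom row in the commutative diagram
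\[
\begin{array}{ccccc}
H^n_{\{Q\}}(\mathcal Y_0,R\Psi)&\longrightarrow&H^n(\mathcal Y_0,R\Psi)&&\\[2pt]
\downarrow&&\downarrow&&\\[2pt]
H^n_{\{Q\}}(\mathcal Y_0,R\Phi)&\longrightarrow&H^n(\mathcal Y_0,R\Phi)&\longrightarrow&\Phi(w)
\end{array}
\]
is an isomorphism.

The triangle $\Lambda\to R\Psi\to R\Phi$ shows that the cokernel of the left vertical arrow injects into $H^{n+1}_{\{Q\}}(\mathcal Y_0,\Lambda)$. This group vanishes by Lemma \ref{model}(ii), because $n+1\neq2n$. Consequently $H^n(\mathcal Y_0,R\Psi)$ maps onto $\Phi(w)$. By proper base change, $H^n(\mathcal Y_0,R\Psi)=H^n(\mathcal Y_{\bar\eta},\Lambda)$. So Lemma \ref{model}(i) and (\ref{betti}) give
\[
(p-1)(d-1)\leqslant(d-1)\,b(n,d)+1 .
\]
Since $d-1\geqslant2$, we conclude that $p-1\leqslant b(n,d)$. \cqd

\end{document}
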